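\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Realization of Turaev-Viro endomorphisms]{Realization of Turaev-Viro endomorphisms, and the orientation of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p\ge5$. The $SO(3)$ TQFT at $p$ assigns to a Seifert surface of a knot one matrix for each color of the meridian, and these matrices represent the Turaev-Viro endomorphisms of the knot. We show that, apart from one linear relation among their traces, the only restrictions on them are congruences modulo a power of $p$. More generally, every endomorphism of the TQFT module of a handlebody which fixes the empty link and is $p$-adically close to the identity is induced, exactly, by an embedding of the handlebody in itself. It follows that the strong shift equivalence class of the Turaev-Viro endomorphism over the cyclotomic ring distinguishes some knots from their inverses, which is impossible over a field.
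\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{History}
Perform $0$-framed surgery along an oriented knot and cut the result open along a capped-off Seifert surface. A $2+1$-TQFT turns this cobordism into a square matrix. Walker saw that the number of its nonzero eigenvalues is a knot invariant, which bounds the genus from below. Turaev and Viro showed that, over a field, the similarity class of its invertible part is an invariant; see \cite{G1} for both results. Gilmer \cite{G3} proved that over a commutative ring its strong shift equivalence (SSE) class is an invariant. These matrices are called Turaev-Viro endomorphisms.

Cai and Gilmer \cite{CG} identified them, up to SSE over a cyclotomic ring $k_p$, with matrices that Ohtsuki had read off from surgery presentations. Following Viro, they colored the meridian and the longitude, and they showed that the resulting traces and the colored Jones polynomials at a root of unity determine each other.

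The construction is modeled on the Alexander module, about which two basic facts are known. First, one can say which polynomials and modules come from knots \cite{S,Le}. Second, the integral module can tell a knot from its inverse, for instance through the ideal classes of Fox and Smythe \cite{FS}, although the rational module cannot. To our knowledge, neither fact has had a counterpart for the $SO(3)$ theory. Cai and Gilmer recommend working over $k_p$, and they note that over a field a knot and its inverse have the same class. The numerical invariants obtained from the Kauffman bracket do not involve the orientation of the knot at all. See \cite{Ku} for the general problem of detecting orientation.

The published results on the range of these quantum invariants are approximation theorems. Larsen and Wang \cite{LW} proved that the mapping class group representations are dense, and Wong \cite{W} deduced that the invariants of closed $3$-manifolds are dense in $\mathbb C$. Masbaum and Reid \cite{MR} applied strong approximation to these representations. The closest result to ours is due to Detcherry, Godfard and Santharoubane \cite[\S1.3]{DGS}. They show that the colored invariants of links and graphs in a given closed $3$-manifold can be prescribed \emph{modulo} any one maximal ideal prime to $p$.

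\subsection{Results of this paper}
We prove exact realization theorems for the $SO(3)$ theory at a prime $p\ge5$. Let $\cO$ be the ring of integers of the $p$th cyclotomic field.

The main result, Theorem \ref{main}, concerns a handlebody $H$. An embedding $H\to H$ induces an endomorphism of the TQFT module of $H$, and this endomorphism fixes the empty link. We show that there is an integer $m$ such that \emph{every} matrix over $\cO$ which fixes the empty link and is congruent to the identity modulo $p^m$ is induced by an embedding. In particular these embeddings yield an arithmetic group, with many unipotent elements, whereas homeomorphisms yield only unitary matrices.

A Seifert surface of genus $g$ gives a matrix $T_c$ for each color $c$ of the meridian. Viro's formula forces the relation
\[
\sum_c\Delta_c\Trace(T_c)=1,
\]
where $\Delta_c$ is the evaluation of the unknot colored $c$. Theorem \ref{realization} says that any change of the $T_c$ which respects this relation, and is divisible by a power of $p$ depending only on $p$ and $g$, is realized by another knot in $S^3$ with the same Seifert form. So the tuples $(T_c)$ that come from knots form finitely many full congruence classes. As a consequence, every square matrix $X$ over $\cO$ occurs in the Turaev-Viro endomorphism of some knot, in the form $(1)\oplus p^mX$.

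This settles the question of orientation. For every $p$ there is a knot, with the Alexander polynomial and the colored Jones values of the unknot, whose SSE class over $k_p$ differs from that of its inverse. Thus the class over $k_p$ is strictly stronger than the Turaev-Viro module over a field.

For the colored Jones polynomials themselves we find the precise congruences. By Theorem \ref{jones}, Habiro's cyclotomic expansion is the only restriction on their joint values at a $p$th root of unity. For handlebodies of higher genus we do not determine which congruence classes occur, and we give no explicit value of $m$.

\subsection{Organization of this paper}
Section \ref{prelim} fixes notation, and section \ref{statement} states the main theorem. In section \ref{cj} we realize colored Jones values, using two cabling operations which generate a triangular group. In section \ref{unip} we use the resulting knots to build unipotent string links. In section \ref{proof} we use these string links to add skeins, and prove the main theorem. Section \ref{tv} treats Turaev-Viro endomorphisms, and section \ref{examples} contains the examples.

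\subsection{Convention}
Throughout, $p\ge5$ is prime and $d=(p-1)/2$. All $3$-manifolds are oriented and all embeddings between them preserve orientation. Links, arcs and graphs are framed.

\section{Preliminaries}\label{prelim}

\subsection{Cyclotomic integers}
Let $A$ be a primitive $2p$th root of unity, and put
\[
\xi=-A,\qquad q=A^4,\qquad h=1-q,\qquad \cO=\bz[\xi],\qquad R=\cO[1/p].
\]
The ring $k_p=R[\kappa]$ of \cite{CG} is $R$ or $R[\sqrt{-1}]$. We write $x\doteq y$ if $x/y$ is a unit of $\cO$. Then $p\doteq h^{p-1}$ and $\cO/h\cO=\bF_p$. If $p\nmid j$, then $1-\xi^j\doteq h$ and $1+\xi^j\doteq1$. Put
\[
[n]=\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}},\qquad z_n=-A^{2n}-A^{-2n},\qquad \delta=z_1,\qquad \Delta_c=(-1)^c[c+1].
\]
If $p\nmid n$, then $[n]\doteq z_n\doteq1$. Since $z_i\pm z_j=-\xi^{-2i}(1\pm\xi^{2i+2j})(1\pm\xi^{2i-2j})$, we have
\begin{equation}\label{units}
z_i-z_j\doteq h^2,\qquad z_i+z_j\doteq1\qquad\text{if } i\not\equiv\pm j\pmod p .
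\end{equation}

\subsection{Skein theory}
We use the TQFT $V_p$ of \cite{BHMV}, with the conventions of \cite{CG}. A \emph{skein} in a $3$-manifold $M$ is an $R$-linear combination of colored graphs. We regard two skeins in $M$ as equal if they give the same vector in $V_p(\partial M)$. By functoriality, an equality remains true when $M$ is embedded in a larger manifold. In the solid torus, $z$ denotes the core and $e_c=e_c(z)$ the core colored $c$. Even colors $a,b,c\le p-3$ are \emph{admissible} if they satisfy the triangle inequalities and $a+b+c\le2p-4$. We need three standard facts; see \cite{BHMV} and \cite[\S\S2--3]{GM}.

\begin{enumerate}
\item[(S1)] The evaluations of admissibly colored circles and theta graphs are units. Hence the fusion formula, which writes two parallel strands as a sum over the admissible colors of a single strand, has unit coefficients. A strand colored $c$ is multiplied by $z_{c+1}$ when it is encircled by a loop colored $1$, and by $\xi^{c(c+2)}$ when it is given a full twist.
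\item[(S2)] The skeins in a handlebody $H$ form a free $R$-module $V(H)$, and $V_p(\partial H)=V(H)\otimes k_p$. The admissible even colorings of a trivalent spine form a basis, the \emph{graph basis}. It contains the empty link $\emptyset$, and its elements are $\cO$-linear combinations of links.
\item[(S3)] Links colored $2$ in a collar $\partial H\times I$ act on $V(H)$, and their operators span $\End_RV(H)$.
\end{enumerate}
For (S3), recall that the links in a connected $3$-manifold span the module of its boundary. One may use only the color $2$, because $e_1=e_{p-3}$ is a polynomial in $e_2$ with integer coefficients.

\subsection{Tying a knot in a bundle of strands}
For a knot $K$ with framing zero, put
\[
J_K(n)=\langle K,e_{n-1}\rangle/\Delta_{n-1},\qquad 1\le n\le p-1 .
\]
Then $J_K(1)=1$ and $J_K(p-n)=J_K(n)$, so we regard $J_K$ as a function on $\{1,\dots,d\}$. Given a disk which meets some strands transversally, we can tie these strands, as a parallel bundle, in the knot $K$ near the disk. The next lemma is the usual satellite formula; compare \cite{G2}.

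\begin{lem}\label{tie}
Suppose $J_K(n)=P(z_n)$ for all $n$, where $P$ is a polynomial. Then tying the strands in $K$ has the same effect on a skein as inserting $P(z)$ along the boundary of the disk.
\end{lem}
\begin{proof}
By fusion we may assume that there is one strand, colored $c\le p-2$. The first operation multiplies it by $J_K(c+1)$, and the second by $P(z_{c+1})$.
\end{proof}

\subsection{Strong shift equivalence}
SSE is the equivalence relation on square matrices generated by $XY\sim YX$, where $X$ and $Y$ are rectangular. Similar matrices are SSE, and $T\oplus0$ is SSE to $T$ \cite[\S2.4]{CG}. Over a commutative ring $k$, the matrix $X$ induces an isomorphism from the cokernel of $t-YX$ to the cokernel of $t-XY$, as $k[t,t^{-1}]$-modules. Hence two \emph{invertible} matrices over $k$ which are SSE are similar over $k$.

\section{The endomorphism of a self-embedding}\label{statement}

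Let $H$ be a handlebody of genus at least one, with a fixed graph basis. An embedding $e:H\to H$ induces an endomorphism $e_*$ of $V(H)$ with $e_*\emptyset=\emptyset$. An embedding $f:H\to S^3$ induces a linear form $\langle f\rangle:V(H)\to R$, the bracket evaluation. It takes values in $\cO$ on the graph basis, and $\langle f\rangle(\emptyset)=1$.

\begin{thm}\label{main}
There is an integer $m$ with the following property. For every matrix $Y$ over $\cO$ with $Y\emptyset=0$, there is an embedding $e:H\to H$ such that
\[
e_*=1+p^mY .
\]
Moreover $e$ is obtained from the identity by tying one knot in a bundle of strands. In particular, $f\circ e$ and $f$ give the same linking numbers to cycles in $H$, for every $f:H\to S^3$.
\end{thm}

The proof is given in section \ref{proof}. Taking $Y=\lambda(\cdot)\,\emptyset$, we obtain the following.

\begin{cor}\label{forms}
Let $f:H\to S^3$ be an embedding. Let $\lambda$ be a linear form on $V(H)$ which takes values in $\cO$ on the graph basis, with $\lambda(\emptyset)=0$. Then there is an embedding $f'$, with the same linking numbers as $f$, such that $\langle f'\rangle=\langle f\rangle+p^m\lambda$.
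\end{cor}

Any link lies in a spine of an embedded handlebody. So its evaluations, for the nonzero even colorings, can be changed independently by arbitrary elements of $p^m\cO$. Reducing modulo an ideal prime to $p$ recovers the case of $S^3$ of the theorem on links in \cite{DGS}.

\section{The colored Jones polynomials at a root of unity}\label{cj}

In this section we determine the set $\cJ$ of all the functions $J_K$.

Let $\Lambda$ be the ring of functions on $\{1,\dots,d\}$ of the form $n\mapsto P(z_n)$ with $P\in\cO[z]$. Put $s_n=q^n+q^{-n}=z_n^2-2$. Since $-z_n=q^{(d+1)n}+q^{-(d+1)n}$ is in turn a polynomial in $s_n$, each $f\in\Lambda$ can be written uniquely as
\begin{equation}\label{habiro}
f(n)=\sum_{k=0}^{d-1}C_k\prod_{j=1}^k(s_n-s_j),\qquad C_k\in\cO .
\end{equation}
Habiro \cite{H} proved that $J_K$ has this form, with $C_0=1$. In particular $J_K(n)\equiv1$ modulo $h^2$.

The ring $\Lambda/h\Lambda$ is $\bF_p[w]/(w^d)$, where $w=s-2$. Write the Alexander polynomial of $K$ as a polynomial $\nabla_K$ in $w=t+t^{-1}-2$ with constant term $1$. The Melvin-Morton-Rozansky theorem \cite{BG}, applied to Habiro's expansion \cite[\S7]{H}, gives
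\begin{equation}\label{mmr}
J_K=1/\nabla_K\quad\text{in }\bF_p[w]/(w^d).
\end{equation}

\begin{thm}\label{jones}
For every $P\in\cO[z]$ with $P(\delta)=1$, there is a knot $K$ such that $J_K(n)=P(z_n)$ for all $n$. That is, $\cJ=\{f\in\Lambda\mid f(1)=1\}$.
\end{thm}

We first show that $\cJ$ is a union of congruence classes.

\begin{lem}\label{translate}
There is an integer $M\ge1$ such that $f+p^Mx\in\cJ$ for all $f\in\cJ$ and all $x\in\cO^d$ with $x(1)=0$.
\end{lem}

\begin{proof}
For a knot $K$ with any framing, put $v(n)=(-1)^{n-1}\langle K,e_{n-1}\rangle$. This extends to an odd function on $\bz$ of period $p$ \cite[Remark 7.1]{CG}, so we regard it as a vector in $\cO^d$. We have $v(1)=1$.

{\bf Step 1: Two triangular matrices.}
Adding one to the framing acts by
\[
(\theta v)(n)=\xi^{n^2-1}v(n).
\]
Let $a$ be prime to $p$. On the boundary of a tubular neighborhood of $K$, consider the curve made of $a$ framing longitudes and $p$ meridians, framed by that torus. By the cabling formula (\cite{Mo}; see also \cite[\S3.2]{KT}), and because $\xi^p=1$, passing from $K$ to this curve acts by
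\[
(\Psi_av)(n)=\sum_{k=-(n-1)/2}^{(n-1)/2}v(2ak+1).
\]
Since $v$ is odd and $2(d+1)\equiv1$ modulo $p$,
\[
(\Psi_{d+1}v)(2j-1)=v(j)+v(j-1),\qquad
(\Psi_2v)(n)=\sum_{j=1}^n(-1)^{n-j}v(2j-1).
\]
So $U=\Psi_2\,\theta\,\Psi_{d+1}$ is given by
\[
(Uv)(n)=\sum_{j=1}^n(-1)^{n-j}q^{j(j-1)}\bigl(v(j)+v(j-1)\bigr),\qquad v(0)=0 .
\]
Thus $U$ is a lower triangular matrix. It is conjugate to the diagonal matrix with entries $q^{n(n-1)}$, by the map $v(j)\mapsto v(j)+v(j-1)$. Hence $U^p=\theta^p=1$, and every element of the \emph{group} generated by $U$ and $\theta$ is induced by an operation on framed knots. Note that
\[
U_{n,n-1}=q^{n(n-1)}-q^{(n-1)(n-2)}\doteq h,
\]
and that $U'=\theta^{-4}U$ has diagonal entries $q^{1-n}$.

{\bf Step 2: The unipotent elements.}
Let $N$ consist of the elements of this group with all diagonal entries equal to $1$. The subdiagonals $(g_{n,n-1})_{2\le n\le d}$ of the elements $g\in N$ form a subgroup $\mathfrak n$ of $\cO^{d-1}$. Conjugation by $U'$ multiplies them by $q^{-1}$, so $\mathfrak n$ is an $\cO$-module. Conjugation by $\theta$ multiplies the $n$th entry by $\xi^{2n-1}$, and these numbers are distinct from each other and from $1$.

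Every subdiagonal entry of the commutator of $U$ and $\theta$ is therefore $\doteq h^2$. By Lagrange interpolation, $\mathfrak n$ contains $h^d\cO^{d-1}$, and so contains $p\,\cO^{d-1}$. Now take iterated commutators. They show that, among the elements of $N$ whose first $i-1$ subdiagonals vanish, the $i$th subdiagonal takes every value in $p^i\cO^{d-i}$.

Hence the index of $N$ in the group of all lower unitriangular matrices over $\cO$ is a power $p^M$. That group is nilpotent, so $N$ is subnormal in it and contains every $p^M$th power. In particular $N$ contains the map $v\mapsto v+p^Mv(1)x$ for each $x$ with $x(1)=0$.

{\bf Step 3: The framing.}
Start from a knot with framing zero, so that $v(n)=[n]J_K(n)$, and apply one of these maps. The new knot has some framing $r$, and its value $v(2)$ is congruent to $\xi^{3r}[2]$ modulo $h^2$. It is also congruent to $[2]$, so $p\mid r$. We may therefore reset the framing to zero without changing $v$. Since the $[n]$ are units, the lemma follows.
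\end{proof}

\begin{proof}[Proof of Theorem \ref{jones}]
Let $G$ be the set of functions \eqref{habiro} with $C_0=1$ and with the other $C_k$ in the $p$-adic completion $\hat\cO$. It is a profinite abelian group under multiplication. Connected sum shows that $\cJ$ is a submonoid, so its closure $\bar\cJ$ is a subgroup. By Lemma \ref{translate}, it suffices to prove that $\bar\cJ=G$.

Let $G'$ be the subgroup on which $C_k\in h\hat\cO$ for all $k\ge1$. Let $G_k$ be the subgroup on which $f(n)=1$ for $n\le k$. Then $G_1=G$ and $G_d=1$. For $f\in G_k$, we have $f(k+1)=1+\sigma_kC_k$ with $\sigma_k\doteq h^{2k}$. So evaluation at $k+1$ identifies $G_k/G_{k+1}$ with $1+h^{2k}\hat\cO$. The successive quotients of the $h$-adic filtration of this group have order $p$.

The operation $U'$ is a satellite operation of winding number $p+1$. Modulo $p$, cabling multiplies the framing by $a^2$, so $U'$ takes framing zero to a framing divisible by $p$. It therefore induces a map $f\mapsto f^*$ of $\bar\cJ$ to itself, which is linear and lower triangular with diagonal entries $q^{1-n}$. Put
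\[
\partial f=f^*/(1^*f)\in\bar\cJ .
\]
The Alexander polynomial of the satellite is that of the pattern, times that of $K$ evaluated at $t^{p+1}$. Since $t^{p+1}\equiv t$ modulo $p$ and $(t-1)^p$, formula \eqref{mmr} shows that $\partial f\in G'$. If $f\in G_k$ and $f(k+1)=1+x$, then $\partial f\in G_k$ and
\[
\partial f(k+1)=1+\frac{x}{1+x}\left(\frac{q^{-k}}{1^*(k+1)}-1\right).
\]
As $1^*(k+1)\equiv1$ modulo $h^2$, we conclude that $\partial$ raises the $h$-adic valuation of $C_k$ by exactly one.

We claim that for $1\le k\le d-1$ there is an $f_k\in\bar\cJ\cap G_k$ whose coefficient $C_k$ is a unit. Suppose $f_i$ has been found for each $i<k$. The elements $\partial^jf_i$, with $j\ge1$ and $i<k$, lie in $\bar\cJ\cap G'$ and topologically generate $G'/(G'\cap G_k)$. By \cite{S} there is a knot $K$ with $\nabla_K=1-w^k$. By \eqref{mmr}, its coefficients $C_1,\dots,C_{k-1}$ are divisible by $h$, and $C_k\equiv1$ modulo $h$. So $J_K$ agrees with some element of $\bar\cJ\cap G'$ for $n\le k$. Dividing $J_K$ by that element gives $f_k$, which proves the claim.

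The elements $\partial^jf_k$ with $j\ge0$ topologically generate $G_k/G_{k+1}$. Hence $\bar\cJ=G$.
\end{proof}

\section{Unipotent string links}\label{unip}

In this section all strands are colored $2$. Let $\cE$ be the algebra of skeins in $D^2\times I$ with three points at each end, where $xy$ means $x$ on top of $y$. Let $\pi_c\in\cE$ be the idempotent which fuses the first two strands to the color $c$. Let $\pi'_c$ be the corresponding idempotent for the last two strands. Here $c\in\{0,2,4\}$ if $p\ge7$, and $c\in\{0,2\}$ if $p=5$.

By fusion, $\cE=\prod_t\End(\cW_t)$, where $\cW_t$ is spanned by the trees joining a point colored $t$ to three points colored $2$. The idempotent $\pi_0$ vanishes except on $\cW_2$. That module has a basis of trees $b_c$ with $\pi_cb_c=b_c$, and a basis of trees $b'_c$ with $\pi'_cb'_c=b'_c$.

Let $\nu\in\cE$ be the following graph. The first two points at the bottom are joined by an arc. The third strand runs from bottom to top. An edge branches off the third strand, and splits into two edges which end at the first two points at the top. Then $\nu$ generates the rank one $R$-module $\pi_2\cE\pi_0$.

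Let $\cT\subset\cE$ be the monoid of values of framed pure string links with three strands. Let $\cT^\times$ be the group of those elements of $\cT$ whose inverses also lie in $\cT$.

\begin{prop}\label{transvection}
There is an integer $m_1$ such that $1+x\nu\in\cT$ for all $x\in p^{m_1}\cO$.
\end{prop}

\begin{proof}
The elements $y\in(1-\pi_0)\cE\pi_0$ with $1+y\in\cT^\times$ form an additive group $\mathcal N$. Conjugation by a full twist of the first two strands multiplies $\nu$ by $q^2$, and $\bz[q^2]=\cO$. So it suffices to show that $\mathcal N$ contains $\epsilon\nu$ for some unit $\epsilon$ of $R$.

Tie the first two strands in a knot. By Theorem \ref{jones} and Lemma \ref{tie},
\begin{equation}\label{diag}
\sum_cP(z_{c+1})\pi_c\in\cT\qquad\text{whenever } P\in\cO[z]\text{ and }P(\delta)=1 .
\end{equation}
The same holds for the $\pi'_c$.

{\bf The case $p\ge7$.}
By \eqref{units}, \eqref{diag} and Newton interpolation, $\pi_0+y_2\pi_2+y_4\pi_4$ lies in $\cT^\times$ for all units $y_2,y_4$ of $\cO$ which are congruent to $1$ modulo $h^4$. We will use the unit
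\[
u=\frac{(z_0+z_2)(z_1+z_3)}{(z_0+z_3)(z_1+z_2)},\qquad
u-1=\frac{(z_0-z_1)(z_3-z_2)}{(z_0+z_3)(z_1+z_2)}\doteq h^4 .
\]
The function $n\mapsto z_n$ is invertible in $\Lambda$, since $\prod_n(z-z_n)$ has a unit as its constant term. Therefore
\[
\omega=\delta^{-1}\sum_cz_{c+1}\pi'_c\in\cT^\times .
\]
Up to the factor $\delta^{-1}$, this is a loop colored $1$ around the last two strands. Such a loop crosses the curve around the first two strands twice, so it changes the color there by at most $2$. Thus $\pi_0\omega\pi_4=\pi_4\omega\pi_0=0$.

Put $\Pi=\omega\pi_4\omega^{-1}$ and $y=\Pi\pi_0$. Then $\Pi^2=\Pi$, $\pi_0\Pi=0$ and $y\Pi=0$. The group $\cT^\times$ contains
\[
a=1+(u-1)\Pi\qquad\text{and}\qquad b=\pi_0+u(1-\pi_0).
\]
We have $b^{-1}\Pi b=\Pi+(u^{-1}-1)y$, and hence
\[
b^{-1}aba^{-1}=1+(u-1)(u^{-1}-1)y .
\]
Conjugate this element of $\mathcal N$ by $\pi_0+u\pi_2+\pi_4$, and subtract the original. We find that $(u-1)^2(u^{-1}-1)\pi_2y\in\mathcal N$.

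It remains to see that $\pi_2y$ is a unit multiple of $\nu$ over $R$. On $\cW_2$, the matrix $(\omega_{c'c})$ of $\omega$ in the basis $b_0,b_2,b_4$ is tridiagonal, so
\[
\pi_2y\,b_0=\omega_{24}\,(\omega^{-1})_{40}\,b_2=\frac{\omega_{24}\,\omega_{42}\,\omega_{20}}{\det\omega}\,b_2 .
\]
By (S1), $b_0$ is a combination of all three eigenvectors $b'_c$, with unit coefficients. The eigenvalues of $\omega$ differ by units of $R$. Hence $b_0,\omega b_0,\omega^2b_0$ is a basis of $\cW_2$. Its determinant is $\omega_{20}^2\omega_{42}$, so $\omega_{20}$ and $\omega_{42}$ are units of $R$. Finally, $\omega$ is self-adjoint for the bilinear form which glues one planar tree to the reflection of another. The $b_c$ are orthogonal for this form, and their norms are units. So $\omega_{24}$ is a unit of $R$ as well.

{\bf The case $p=5$.}
Here we use an identity between tangles, in the spirit of \cite{EKT}. Put $\tau=\Delta_2=q+1+q^{-1}$. Then $\tau^2=\tau+1$, and $\tau^2\equiv-1$ modulo $h^2$. Write $g(y)=\pi_0+y\pi_2$ and $g'(y)=\pi'_0+y\pi'_2$. By \eqref{diag}, both lie in $\cT^\times$ if $y$ is a unit congruent to $1$ modulo $h^2$. Up to a root of unity, $g(-q)$ and $g'(-q)$ are crossings. So
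\[
\Omega=g'(-q)\,g(-q\tau^{-2})\,g'(\tau^2)=g'(-q)\,g(-q)^6\,g(-\tau^{-2})\,g'(-q)^5\,g'(-\tau^2)
\]
lies in $\cT^\times$, up to a root of unity. Note that the underlying permutation is trivial.

We have $\pi_0\pi'_0\pi_0=\tau^{-2}\pi_0$. After rescaling $b_2$ by a unit of $R$, the matrix of $\pi'_0$ on $\cW_2$ is therefore $\tau^{-2}\left(\begin{smallmatrix}1&\tau\\1&\tau\end{smallmatrix}\right)$. On $\cW_2$ this gives
\begin{align*}
\Omega&=\frac{1+q}{\tau^2}
\begin{pmatrix}-q&\tau\\1&q^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\0&-q\tau^{-2}\end{pmatrix}
\begin{pmatrix}2&-1\\-\tau^{-1}&\tau\end{pmatrix}\\
&=\frac{1+q}{\tau^2}\begin{pmatrix}-q\tau&0\\2\tau-1&-\tau\end{pmatrix}.
\end{align*}
The other block $\cW_0$ has rank one, and $(2\tau-1)^2=5$. So the commutator of $\Omega$ with the full twist $g(q^2)$ is $1+\epsilon\nu$, where $\epsilon$ is a unit of $R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

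We first show that a single arc can represent a sum of skeins. The point is that $\nu$ requires the color $0$ on a pair of strands and leaves the color $2$ there, so that it can act only once. Elementary matrices are used in a similar way to compute sums in \cite{BC}.

\begin{prop}\label{arcs}
Let $\alpha_0$ be a properly embedded arc in a connected $3$-manifold, and let $L_1,\dots,L_r$ be links disjoint from it, all colored $2$. There is an integer $m_2$ such that, for all $x_1,\dots,x_r\in p^{m_2}\cO$, some arc $\alpha$ with the same ends as $\alpha_0$ satisfies
\[
\alpha=\alpha_0+\sum_ix_i\,(\alpha_0\sqcup L_i).
\]
\end{prop}

\begin{proof}
By a \emph{chord} we mean an arc $\gamma$, colored $2$, which joins two fixed points of $\alpha_0$ and is otherwise disjoint from $\alpha_0$. Changing the framing of $\gamma$, or the cyclic order at one of its ends, multiplies the graph $\alpha_0\cup\gamma$ by a root of unity. We will not keep track of such factors.

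{\bf Step 1: Each $\alpha_0\sqcup L_i$ is an $R$-linear combination of graphs $\alpha_0\cup\gamma$.}
Attaching a short chord to $\alpha_0$ multiplies it by a unit. Let $\sigma$ be a crossing of two strands colored $2$. The eigenvalues of $\sigma^2$ are among $q^{-4},q^{-2},q^2$, and they differ by units of $R$. So $\sigma^{-1}$ is a polynomial in $\sigma^2$ over $R$, and the trivial tangle is a combination of odd powers of $\sigma$.

Bring a component of $L_i$ alongside the chord and apply this relation. In every term, that component is merged into the chord. Repeating this for each component proves Step 1. It therefore suffices to realize $\alpha_0+\sum_jx_j(\alpha_0\cup\gamma_j)$, for given chords $\gamma_1,\dots,\gamma_s$ and for all $x_j$ divisible by a suitable power of $p$.

{\bf Step 2: Adding chords.}
Put the chords in general position. Choose an embedded path $\beta$ as follows. It leaves $\alpha_0$ along $\gamma_1$. Near the far end of $\gamma_1$ it runs parallel to $\alpha_0$ through a small ball $B_1$, and then it returns alongside $\gamma_1$. It next does the same for $\gamma_2$, with a new ball $B_2$, and so on. Each completed round trip can be retracted by an isotopy. So the part of $\beta$ from its start to $B_j$, joined to $\alpha_0$ inside $B_j$, is a chord isotopic to $\gamma_j$.

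Push a thin finger of $\alpha_0$ along $\beta$. This does not change the isotopy class of $\alpha_0$. Each $B_j$ now contains three parallel strands: the two sides of the finger, and a segment of the original arc. We take the bottom of $B_j$ to be the end toward the tip of the finger. Replace these strands by a pure string link with value $1+x_j\nu$, given by Proposition \ref{transvection}. The result is a single arc $\alpha$.

Expand $\alpha$ multilinearly. The term with no factor $\nu$ is $\alpha_0$. In a term with two or more factors $\nu$, the two sides of the finger run in parallel from the top of one $\nu$ to the bottom of the next. This term vanishes, because $\pi_0\pi_2=0$.

Consider the term with a single $\nu$, in $B_j$. The part of the finger between $B_j$ and the tip closes up to a circle, which bounds a disk disjoint from the rest of the graph. It contributes the unit $\Delta_2$. The vertex at the top of $\nu$ slides along the finger to its base, and this leaves the graph $\alpha_0\cup\gamma_j$. So
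\[
\alpha=\alpha_0+\sum_j\epsilon_jx_j\,(\alpha_0\cup\gamma_j),
\]
where the $\epsilon_j$ are units which do not depend on the $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be the spine which defines the graph basis, and let $g$ be the genus. We identify $H$ with a thin neighborhood $H^-$ of $\Gamma$.

{\bf Step 1: A disk which sees every nonempty basis vector.}
Choose $g$ edges of $\Gamma$ whose removal leaves a tree. An admissible coloring which vanishes on these edges vanishes everywhere. Take a small disk transverse to each of these edges, and join the disks by bands to form one disk $D$. Let $H^+$ be a regular neighborhood of $\Gamma\cup D$. This is a handlebody with meridian disk $D$. It has a spine obtained from $\Gamma$ by fusing the $g$ edges, one after another, into a single edge dual to $D$.

The inclusions $H^-\subset H^+\subset H$ induce maps
\[
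\iota:V(H)\to V(H^+),\qquad \jmath:V(H^+)\to V(H),\qquad \jmath\,\iota=1 .
\]
Let $Z(\mu)$ be the operator of the curve $\mu=\partial D$, colored $1$, and put
\[
S=\delta-\delta^{-1}Z(\mu)^2\in\End V(H^+).
\]
On a basis vector with color $c$ at $D$, this operator is the scalar $(z_1^2-z_{c+1}^2)/\delta$. The scalar is zero if $c=0$, and is a unit of $R$ otherwise, by \eqref{units}.

Let $b\ne\emptyset$ be a basis vector of $V(H)$. By (S1), $\iota(b)$ is a combination of basis vectors of $V(H^+)$ with unit coefficients. Different $b$ involve disjoint sets of basis vectors. At least one of the vectors that occur has a nonzero color at $D$. Indeed, two even colors $a,a'$ which are not both zero can be fused to a nonzero color, namely $|a-a'|$ if $a\ne a'$, and $2$ if $a=a'$.

It follows that there is a linear map $\rho:V(H^+)\to V(H)$ with $\rho S\iota(b)=b$ for all such $b$. If $Y\emptyset=0$, then
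\[
Y=\jmath\,(\iota Y\rho)\,S\,\iota .
\]
Let $C=\partial H^+\times[0,1]$ be a collar on the outside of $H^+$. By (S3), there are links $L_1,\dots,L_r$ in $\partial H^+\times[\frac12,1]$, colored $2$, whose operators $Z(L_i)$ span $\End_RV(H^+)$. So there is an integer $m_3$ such that, for each $Y$ as in the theorem,
\begin{equation}\label{span}
p^{m_3}Y=\jmath\Bigl(\sum_iy_iZ(L_i)\Bigr)S\,\iota\qquad\text{with } y_i\in\cO .
\end{equation}

{\bf Step 2: A curve which bounds a disk.}
Let $D_1,D_2$ be parallel copies of $D$ in $H^+$, with boundaries $\mu_1,\mu_2$. A framed arc $\alpha$ in $C$ from $\mu_1$ to $\mu_2$ is a band, and $D_1\cup\alpha\cup D_2$ is an embedded disk. Let $\ell(\alpha)$ be its boundary, colored $1$. Fusing the two sides of the band gives
\[
\ell(\alpha)=\delta^{-1}\mu_1\mu_2+\Sigma(\alpha).
\]
Here $\Sigma(\alpha)$ is the graph made of $\mu_1$, $\mu_2$ and the arc $\alpha$ colored $2$. It depends linearly on the skein $\alpha$.

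Let $\alpha_0$ be the short arc across the annulus between $\mu_1$ and $\mu_2$. Then $\ell(\alpha_0)$ is a trivial circle, so $\Sigma(\alpha_0)$ acts as $S$. Apply Proposition \ref{arcs} to $\alpha_0$ and the $L_i$ in $C$, with $x_i=p^{m_2}y_i$. We obtain an arc $\alpha$ such that $\ell(\alpha)$ acts on $V(H^+)$ as
\[
\delta+p^{m_2}\sum_iy_iZ(L_i)\,S .
\]

{\bf Step 3: Tying a knot.}
By Theorem \ref{jones}, there is a knot $K$ with $J_K(n)=1+z_n-\delta$. Tie in $K$ the strands of $H^-$ which pass through the disk $D_1\cup\alpha\cup D_2$. This defines an embedding $e:H\cong H^-\to H$. By Lemma \ref{tie} and \eqref{span},
\[
e_*=\jmath\,\bigl(1+Z(\ell(\alpha))-\delta\bigr)\,\iota=1+p^{m_2+m_3}Y .
\]
Tying a bundle in a knot with framing zero does not change linking numbers.
\end{proof}

\begin{rem}\label{several}
{\em Finitely many primes can be treated independently. Let $Q$ be a product of primes $\ge5$ other than $p$. In Lemma \ref{translate}, use cables with $pQ$ meridians, and choose $a\equiv1$ modulo $Q$ in its required class modulo $p$. Use a framing change which is $1$ modulo $p$ and $0$ modulo $Q$. These operations act as before at $p$, and trivially at the primes dividing $Q$. So there is a knot with $J_K(n)=1+p^M(z_n-\delta)$ at $p$, and with $J_K=1$ at the other primes. Using this knot in Step 3, we obtain an embedding which induces $1+p^{m+M}Y$ at $p$, and the identity at each prime dividing $Q$.}
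\end{rem}

\section{Realization of Turaev-Viro endomorphisms}\label{tv}

Fix a compact oriented surface $F$ of genus $g\ge1$ with one boundary component, and let $H=F\times[-1,1]$. An embedding $f:H\to S^3$ determines an oriented knot $K=f(\partial F\times0)$ together with a Seifert surface. Every Seifert surface of genus $g$ arises in this way.

For $c\in\{0,2,\dots,p-3\}$, let $\hat F_c$ be the surface $F$ capped off by a disk which contains one point colored $c$. Fix a graph basis of $V_p(\hat F_c)$. Cutting the $0$-framed surgery along the capped-off surface gives the exterior of $f(H)$, with a $2$-handle attached along $K$. The cocore of this handle closes up to the meridian of $K$. Color the cocore $c$, and choose the weight so that the closure of the cobordism has weight zero \cite[\S4]{CG}. Let $T_c(f)$ be the resulting matrix. It represents the SSE class denoted $\TV(K,c,0)$ in \cite[\S7]{CG}.

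A longitude colored $j$ encircles the cocore, so it multiplies $T_c(f)$ by $e_j(z_{c+1})$. Viro's formula \cite[Theorem 7.2]{CG} therefore reads
\begin{equation}\label{viro}
\langle K,e_j\rangle=\sum_c\Delta_c\,e_j(z_{c+1})\Trace T_c(f).
\end{equation}
For $j=0$ it says that $\sum_c\Delta_c\Trace T_c(f)=1$. Let $\mathcal Y$ be the group of tuples $(Y_c)$ of matrices over $\cO$, of the same sizes as the $T_c(f)$, such that $\sum_c\Delta_c\Trace Y_c=0$.

\begin{thm}\label{realization}
The matrices $T_c(f)$ have entries in $R$. There is an integer $m$, depending only on $p$ and $g$, with the following property. For every embedding $f:H\to S^3$ and every $(Y_c)\in\mathcal Y$, there is an embedding $f'$ with the same Seifert form as $f$ such that
\[
T_c(f')=T_c(f)+p^mY_c\qquad\text{for all } c .
\]
The tuples which arise from Seifert surfaces of genus $g$ form finitely many cosets of $p^m\mathcal Y$.
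\end{thm}

\begin{proof}
To compute an entry of $T_c(f)$, we close the cobordism with two handlebodies containing basis graphs, and divide the invariant by the norm of a basis vector. The two handlebodies and the $2$-handle together form a manifold with boundary $\partial H$. This manifold is obtained from $H$ by surgery on a link which does not depend on $f$, on $c$ or on the entry.

So the $(i,j)$ entry has the form $\gamma\,\langle f\rangle(x_{c,i,j})$, where $x_{c,i,j}\in V(H)$ does not depend on $f$. The factor $\gamma$ is the same for all entries and all $c$. It is a power of the normalizing unit $\eta\in k_p$ of \cite{CG}, which depends only on $g$, times a power of $\kappa$. The exponent of $\kappa$ is made of the signature of a linking matrix and of Maslov indices, and these are determined by the Seifert form.

The case $j=0$ of \eqref{viro} shows that $\gamma^{-1}\in R$. As $\gamma$ is a unit of $k_p$, it is a unit of $R$. By the colored splitting theorem \cite[Theorem 1.14]{BHMV}, applied to the curve $\partial F\times0$ in $\partial H$, the $x_{c,i,j}$ form a basis of $V(H)$. Thus
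\[
\Phi(\lambda)=\bigl(\gamma\,\lambda(x_{c,i,j})\bigr)_{c,i,j}
\]
is an isomorphism from the linear forms on $V(H)$ to the tuples of matrices over $R$. It sends $\langle f'\rangle$ to $(T_c(f'))$ for every $f'$ with the Seifert form of $f$. Changing the Seifert form changes $\Phi$ only by a root of unity.

By Corollary \ref{forms} and \eqref{viro}, the linear function $\lambda\mapsto\sum_c\Delta_c\Trace\Phi(\lambda)_c$ vanishes when $\lambda(\emptyset)=0$, and it equals $1$ at $\langle f\rangle$. So it is the function $\lambda\mapsto\lambda(\emptyset)$. Hence $\Phi^{-1}(\mathcal Y)$ consists of forms which vanish at $\emptyset$, and a fixed power of $p$ clears their denominators. Corollary \ref{forms} now gives $f'$.

The last assertion follows because each $\langle f\rangle$ takes values in $\cO$ on the graph basis.
\end{proof}

By \eqref{viro}, if every $Y_c$ has trace zero, then the new knot has the same colored Jones values as the old one.

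\begin{cor}\label{any}
Let $X$ be a square matrix over $\cO$ of size less than the rank of $V_p(\hat F_0)$. For all sufficiently large $m$, there is a knot $K$, with Alexander polynomial $1$ and genus at most $g$, such that $\TV(K,0,0)$ is the SSE class of $(1)\oplus p^mX$ over $k_p$. If $\Trace X=0$, we may also require that $J_K=1$.
\end{cor}

\begin{proof}
Start from the unknot, with the surface obtained by adding $g$ trivial handles to a disk. The cobordism is then a connected sum of two handlebodies. So $T_0(f)$ factors through the module of a sphere, and $T_c(f)=0$ for $c\ne0$. By \eqref{viro}, $T_0(f)$ has trace $1$. We may parametrize the surface so that the image of $T_0(f)$ is spanned by the empty basis vector. Then $T_0(f)$ is similar over $R$ to $(1)\oplus0$.

In the basis which gives this form, add $0\oplus p^mX\oplus0$ to $T_0(f)$. If $\Trace X\ne0$, compensate in $T_2(f)$, which is possible because $\Delta_2$ is a unit. For large $m$, Theorem \ref{realization} realizes this change. The Seifert form, and hence the Alexander polynomial, is unchanged.
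\end{proof}

\section{Examples}\label{examples}

In this section we apply Theorem \ref{realization} to the orientation and to the genus of a knot.

\subsection{A knot which is distinguished from its inverse}
Let $rK$ denote $K$ with the opposite orientation. Reversing the orientation amounts to reading the same cobordism backwards, with its boundary surfaces reversed. The module of the reversed surface is the dual module. So if $T$ represents $\TV(K,0,0)$, then the transpose $T^t$ represents $\TV(rK,0,0)$; compare \cite[Proposition 1.5]{G1}. Over a field these two matrices are similar.

\begin{thm}\label{inverse}
For every prime $p\ge5$ there is a knot $K$ of genus at most two, with Alexander polynomial $1$ and with $J_K=1$, such that
\[
\TV(K,0,0)\ne\TV(rK,0,0)
\]
as SSE classes over $k_p$.
\end{thm}

\begin{proof}
In genus two, the rank of $V_p(\hat F_0)$ is $(p^3-p)/24\ge5$. Apply Corollary \ref{any} to the matrix of trace zero
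\[
X=X_0\oplus(-9),\qquad X_0=\begin{pmatrix}1&0&0\\1&3&0\\2&0&5\end{pmatrix}.
\]
We obtain a knot whose class is that of $T=(1)\oplus p^mX$, with $m\ge1$.

Let $k$ be the ring obtained from $k_p$ by inverting all odd integers. The eigenvalues of $T$ are five distinct odd integers, so $T$ is invertible over $k$. If $T$ and $T^t$ were SSE over $k_p$, they would be similar over $k$. The sums of their eigenspaces would then have the same index in $k^5$.

The primitive eigenvectors of $X_0$ are
\[
(2,-1,-1),\quad(0,1,0),\quad(0,0,1),
\]
with determinant $2$. Those of $X_0^t$ are
\[
(1,0,0),\quad(1,2,0),\quad(1,0,2),
\]
with determinant $4$. So the two indices are $|k/2k|$ and $|k/2k|^2$, and these are different.
\end{proof}

\subsection{Walker's bound for knots with prescribed Seifert form}
Let $K$ be any knot with a Seifert surface of genus $g\ge1$. The rank of $V_p(\hat F_0)$ is at least two, so there is a nonsingular integer matrix $Y_0$ of that size with trace zero. For all but finitely many integers $x$, the matrix $T_0(f)+xp^mY_0$ is nonsingular.

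By Theorem \ref{realization}, this matrix is $T_0(f')$ for a knot $K'$ with the same Seifert form and the same colored Jones values as $K$. The number of its nonzero eigenvalues exceeds the rank of the module of any closed surface of smaller genus. So Walker's bound shows that $K'$ has genus exactly $g$. Taking $K$ to be the unknot, we see that in every genus the Turaev-Viro endomorphism detects the genus of some knot for which the Alexander polynomial and all the traces studied in \cite{CG} agree with those of the unknot.

\end{document}
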